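\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Constant-Time Algorithms for\\ Matroid Union, Intersection and Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito, Tanigawa and Yoshida asked for which matroids the rank of a union, or the size of a largest common independent set, can be approximated with a constant number of queries.
We answer this question in the bounded-degree model.
Say that a family of matroids has \emph{local bases} if a basis of any given minor can be computed locally, up to $\epsilon n$ errors.
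We show that the union and intersection problems for any two such families are approximable with constantly many queries, and so is the matroid matching problem.
No representation of the matroids is needed.
Conversely, local bases are necessary even for union or intersection with the simplest partition matroids.
Sparsity matroids and matroids of sparse integer matrices have local bases, whereas approximability of the rank function alone does not suffice.

The main ingredient is a theorem about arbitrary matroids.
Given $m$ pairs, a constant number of random greedy passes finds a matroid matching within $\epsilon m$ of the optimum.
This takes $O_\epsilon(m)$ independence queries, or $O_\epsilon(1)$ rounds of rank queries.
\end{abstract}

\section{Introduction}\label{sec:intro}
A constant-time algorithm approximates a parameter of a large input after reading a part whose size depends only on the accuracy.
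In the \emph{bounded-degree model}~\cite{GR02}, the input is a graph on $n$ vertices with maximum degree at most a constant $d$, and a query returns one entry of an incidence list.
We call a parameter \emph{approximable} if, for every $\epsilon>0$, some algorithm estimates it within $\epsilon n$ with probability at least $\frac23$, using a number of queries independent of $n$.

Ito, Tanigawa and Yoshida~\cite{ITY} proved that the rank of the $(k,\ell)$-sparsity matroid is approximable.
For $\ell=k$ this matroid is a union of graphic matroids.
They closed their paper by asking for which matroids the rank of a union, and the size of a largest common independent set, are approximable.

In this paper, we answer this question, and also its analogue for \emph{matroid matching} (or matroid parity).
In that problem we are given a matroid and a set $E$ of pairs of its elements.
A \emph{matching} is a set of disjoint pairs from $E$ whose union is independent, and we seek a largest one.
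The problem contains both graph matching and matroid intersection.
Unlike them, it needs exponentially many oracle queries to solve exactly~\cite{JK82,Lov81}.

A \emph{family} $\calM$ assigns a matroid $\calM(G)$ to each input graph $G$ in an isomorphism-invariant way.
It has \emph{local bases} if constantly many queries decide membership in a set that is within $\epsilon n$ of a basis of a given minor of $\calM(G)$.
Section~\ref{sec:pre} has the formal definitions.
A \emph{pairing matroid} is a direct sum of loops, coloops and pairs of parallel elements.

Our first result is the following characterization.

\begin{theorem}\label{thm:main}
In the bounded-degree model, the following are equivalent for a family $\calM$.
\begin{description}
\item[(a)] $\calM$ has local bases.
\item[(b)] The maximum size of a matroid matching is approximable, where the matroid is $\calM(G)$ with $n$ coloops added, and the pairs are the edges of a given bounded-degree graph on its elements.
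\item[(c)] For every family $\calN$ with local bases, the maximum size of a common independent set of $\calM(G)$ and $\calN(G')$ is approximable.
\item[(d)] For every family $\calN$ with local bases, the rank of the union $\calM(G)\vee\calN(G')$ is approximable.
\item[(e)] The maximum size of a common independent set of $\calM(G)$ and a given pairing matroid is approximable.
\end{description}
\end{theorem}

Condition (a) concerns only the problem solved by the greedy algorithm, and it can be verified for many families.

\begin{theorem}\label{thm:examples}
The following families have local bases:
\begin{description}
\item[(i)] duals and unions of families with local bases;
\item[(ii)] the $(k,\ell)$-sparsity matroids, for fixed integers $0\le\ell<2k$;
\item[(iii)] the column matroids over $\mathbb{Q}$ of integer matrices with entries of absolute value at most $d$ and at most $d$ non-zero entries in each row and column.
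\end{description}
\end{theorem}

One might expect the right condition to be that the rank function is approximable. This is false.

\begin{theorem}\label{thm:counter}
There is a family for which the rank of every set, given by a membership oracle, is approximable, but which satisfies none of the conditions of Theorem~\ref{thm:main}.
\end{theorem}

The algorithms in Theorem~\ref{thm:main} come from a result that involves no graph and no locality assumption.

\begin{theorem}\label{thm:oracle}
For every $\epsilon\in(0,\frac12)$ there is a constant $T=2^{2^{O(\epsilon^{-2}\log(1/\epsilon))}}$ with the following property.
Given $m$ pairs in an arbitrary matroid, a randomized algorithm finds, with probability at least $\frac9{10}$, a matching whose size is within $\epsilon m$ of the maximum.
It uses $O(Tm)$ independence queries, or $O(T)$ rounds of $O(m)$ rank queries.
\end{theorem}

In particular, when the optimum is $\Omega(m)$ we obtain a $(1-\epsilon)$-approximation with linearly many queries.
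The error has to be additive in general: in the examples of~\cite{JK82,Lov81}, distinguishing optimum $k$ from $k-1$ takes $\Omega(\binom mk)$ queries.

\paragraph{Related works}
The rank of the graphic matroid is approximable by the work of Chazelle, Rubinfeld and Trevisan~\cite{CRT05}.
The size of a maximum matching in a graph is approximable by Nguyen and Onak~\cite{NO08}, with better bounds by Yoshida, Yamamoto and Ito~\cite{YYI09}.
The algorithm of~\cite{ITY} reduces sparsity matroids to graph matching.
From~\cite{NO08} we take the idea of simulating a constant number of phases by nested oracles.
In the related theory of limits, Lov\'asz~\cite{Lov23} studied the matroid of a graphing, and B\'erczi, Imolay and Schweitzer~\cite{BIS26} proved min--max theorems for the union and intersection of measurable matroids.

For matroid intersection in the oracle model, Blikstad and Tu~\cite{BT24} obtain additive error $\epsilon m$ with $O(m/\epsilon^2)$ independence queries.
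Their auction algorithm reduces the problem to $O(\epsilon^{-2})$ maximum-weight basis computations.
Theorem~\ref{thm:oracle} is the counterpart for matroid matching, with a far worse constant.
Their analysis uses the matroid intersection theorem, and general matroid matching has no comparable min--max theorem.

For matching in general matroids, Lee, Sviridenko and Vondr\'ak~\cite{LSV13} gave a polynomial-time approximation scheme by local search.
The degree of its running time grows with $1/\epsilon$.
A scheme for the weighted problem appeared recently in~\cite{Set26}.
For graphic matroids on $n$ vertices, Terao~\cite{Ter26} gave a $(1-\epsilon)$-approximation in time $\tilde O((m+n^2)/\epsilon)$.
We know of no earlier scheme for general matroid matching, even an additive one, with linearly many queries or constantly many rounds.

\paragraph{Applications}
Graphic matroids are $(1,1)$-sparsity matroids, so graphic and cographic matroids have local bases.
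The \emph{maximum genus} of a connected graph is the largest number of disjoint pairs of adjacent edges whose deletion leaves it connected~\cite{Xuo79,FGM88}.
This is a cographic matching problem, and hence the maximum genus is approximable.
So is the \emph{feedback vertex number} of a cubic graph, which is the cycle rank minus the optimum of a cographic matching problem with one pair at each vertex~\cite{UKG88}.

Other approximable parameters are the largest number of edges covered by a fixed number of $(2,3)$-sparse subgraphs and forests, and the optimum of linear matroid intersection or parity for sparse integer matrices.

\paragraph{Organization and proof overview}
In Section~\ref{sec:pre}, we write matroid matching as the maximization of a submodular function $F$ with increments in $\{-1,0,1\}$.

In Section~\ref{sec:sweep}, we prove Theorem~\ref{thm:oracle}.
The algorithm repeats a \emph{sweep}, which samples elements and greedily adds them, or greedily removes them, without decreasing $F$.
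A set far from optimal can be improved substantially by a \emph{zigzag}, a short sequence of bulk additions and removals.
A sweep performs only a small random part of the first step of this zigzag, together with many unrelated changes.
We show that a zigzag with one step fewer and linear gain nevertheless survives.
It is assembled from pieces of constant size, each of which is compatible with the sweep with constant probability.

In Section~\ref{sec:local}, we simulate sweeps using local bases.
In Section~\ref{sec:necessity}, we prove the converse and Theorem~\ref{thm:counter}.
The idea is that, if neighborhoods did not determine which elements are spanned, two pairing matroids would look the same locally but give different optima.
Section~\ref{sec:examples} proves Theorem~\ref{thm:examples}.

\section{Preliminaries}\label{sec:pre}
We write $[n]=\{1,\dots,n\}$, and $\sd$ for symmetric difference.
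For a set function $h$, let $h(X\mid S)=h(S\cup X)-h(S)$.
The rank function and closure of a matroid $M$ are denoted by $r$ and $\cl$.
For disjoint sets $A$ and $B$, a \emph{basis of $B$ over $A$} is a basis of the minor $(M/A)|B$.

A \emph{unit function} is a submodular function $F:2^E\to\mathbb Z$ with $|F(e\mid S)|\le1$ for all $e$ and $S$.
Thus $|F(S)-F(T)|\le|S\sd T|$.
The function $F^*(S)=F(E\setminus S)$ is also a unit function.
More generally, if $L$ is contained in $T$ or disjoint from $T$, then $X\mapsto F(T\sd X)$ is a unit function on the subsets of $L$.
We always write
\[
f(S)=F(S)+|S|.
\]
This function is non-decreasing and submodular, with increments in $\{0,1,2\}$.

\begin{lemma}\label{lmm:unit}
Let $F$ be a unit function on $E$.
\begin{description}
\item[(i)] There is $E'\subseteq E$ such that $F$ is non-decreasing on the subsets of $E'$ and $|E\setminus E'|=F(E')-F(E)$.
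\item[(ii)] For $L\subseteq E$, the function $F^L(T)=\min_{X\subseteq L}F(T\cup X)$ is a unit function, and it does not decrease when elements of $L$ are added to $T$.
\end{description}
\end{lemma}
\begin{proof}
For (i), start from $E$ and delete elements one at a time as long as this increases $F$.
At the end $F(e\mid E'-e)\ge0$ for all $e\in E'$, and submodularity gives the claim.

For (ii), submodularity follows from that of $F$, since $(T\cup X)\cap(T'\cup X')$ is the union of $T\cap T'$ and a subset of $L$ whenever $X,X'\subseteq L$.
The other assertions are immediate.
\end{proof}

\begin{lemma}\label{lmm:matching}
Let $E$ be a set of pairs in a matroid, and let $V(S)$ be the union of the pairs in $S\subseteq E$.
Then $F(S)=r(V(S))-|S|$ is a unit function whose maximum is the maximum size of a matching.
In any ordering of $S$, the pairs that increase the rank by two form a matching of size at least $F(S)$.
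\end{lemma}
\begin{proof}
The function $r(V(S))$ is submodular with increments in $\{0,1,2\}$.
The pairs with increment two form a matching, and the other pairs contribute at most $0$ to $F(S)$.
Finally, $F(S)=|S|$ if $S$ is a matching.
\end{proof}

We now define the model.
An input is a graph $G$ on $[n]$ with maximum degree at most $d$.
Parallel edges are allowed, and vertices and edges carry labels from a fixed finite set.
A query $(v,i)$ returns the label of $v$ and, if $v$ has an $i$-th edge, the label and other end of that edge.
As in~\cite{ITY}, we measure complexity by the number of queries.

A \emph{family} $\calM$ assigns a matroid $\calM(G)$ on $[n]$ to each $G$ in an isomorphism-closed class of inputs, so that every isomorphism of inputs is an isomorphism of the matroids.
A matroid on the edges of a graph fits this model: we pass to the incidence graph, padded with isolated vertices, and regard the vertices that do not represent edges as loops.
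A sparse matrix is given by its labelled bipartite graph, and a pairing matroid by a labelled graph of maximum degree one.
In Theorem~\ref{thm:main}, $G$ and $G'$ have the same vertex set and separate oracles.

\begin{definition}[Local bases]
A family $\calM$ has \emph{local bases} if, for every $\epsilon>0$, there is a randomized algorithm as follows.
It has access to $G$ and to membership oracles for disjoint sets $A,B\subseteq[n]$.
Given $e\in B$, it makes $O_\epsilon(1)$ queries and accepts or rejects.
If it is run on every $e\in B$ with the same random string, the set $I$ of accepted elements satisfies
\[
\Ex\min\{|I\sd I'| : I'\text{ is a basis of $B$ over $A$ in }\calM(G)\}\le\epsilon n.
\]
\end{definition}

\section{Approximating matroid matching by random sweeps}\label{sec:sweep}
In this section, $F$ is a unit function on a set $E$ of $m\ge1$ elements.
A \emph{random sweep} is given in Algorithm~\ref{alg:sweep}.
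We call $\eta$ its \emph{rate}.

\begin{algorithm}
\caption{\textsf{Sweep}$(S)$}\label{alg:sweep}
\begin{algorithmic}[1]
\STATE Choose $\eta$ and $t_e$ $(e\in E)$ independently and uniformly from $[0,1]$.
\STATE Let $R_e=\{e'\in E: t_{e'}<t_e\}$. Choose \emph{up} or \emph{down} by a fair coin.
\IF{up}
\STATE \textbf{return} $S\cup\{e\notin S: t_e<\eta,\ F(e\mid S\cup R_e)\ge0\}$.
\ELSE
\STATE \textbf{return} $S\setminus\{e\in S: t_e<\eta,\ F(e\mid (S\setminus R_e)-e)\le0\}$.
\ENDIF
\end{algorithmic}
\end{algorithm}

Passing to $F^*$ and to complements exchanges the two directions.
We use this symmetry throughout.
Our goal is the following theorem.

\begin{theorem}\label{thm:sweep}
For $\epsilon\in(0,\frac12)$ there is $T=2^{2^{O(\epsilon^{-2}\log(1/\epsilon))}}$ such that, for every unit function $F$, $T$ independent random sweeps starting from $\emptyset$ produce a set $S$ with $F(S)\ge\max F-\epsilon m$ with probability at least $\frac9{10}$.
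\end{theorem}

\begin{lemma}\label{lmm:sweep}
\begin{description}
\item[(i)] An up sweep increases $F$ by $\sum_{e\notin S,\,t_e<\eta}\max\{0,F(e\mid S\cup R_e)\}$. In particular, no sweep decreases $F$.
\item[(ii)] With the same random choices, $|\mathsf{Sweep}(S)\sd\mathsf{Sweep}(S')|\le3|S\sd S'|$.
\end{description}
\end{lemma}
\begin{proof}
Consider an up sweep, and let $R=\{e:t_e<\eta\}$.
The set $C$ of added elements consists of those $e\in R$ with $f(e\mid S\cup R_e)>0$.
By submodularity and monotonicity,
\begin{equation}\label{eq:span}
f(C\mid S)\ge\sum_{e\in C}f(e\mid S\cup R_e)=f(R\mid S)\ge f(C\mid S).
\end{equation}
Subtracting $|C|$ gives (i).

For (ii), we may assume $S'=S+a$. For each $e\in R$,
\[
f(e\mid S\cup R_e)-f(e\mid S'\cup R_e)=f(a\mid S\cup R_e)-f(a\mid S\cup R_e\cup\{e\})\ge0.
\]
The sum of these integers telescopes to at most $2$.
So the outputs differ in at most two elements other than $a$.
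\end{proof}

A \emph{zigzag} of length $k$ from $S$ is a sequence of disjoint, possibly empty sets $L_1,\dots,L_k$, each contained in $S$ or disjoint from $S$, such that the sets $S_j=S\sd L_1\sd\cdots\sd L_j$ satisfy $F(S_j)\ge F(S)$ for all $j$.
Its \emph{gain} is $F(S_k)-F(S)$.
Let $g_k(S)$ be the largest gain of a zigzag of length $k$ from $S$.
Then $0\le g_1(S)\le g_2(S)\le\dots\le m$.

\begin{lemma}\label{lmm:exist}
If $\max F\ge F(S)+\epsilon m$, then $g_k(S)\ge\epsilon m/2$ for $k=\lceil4/\epsilon\rceil$.
\end{lemma}
\begin{proof}
Let $O$ maximize $F$.
Suppose that a zigzag has reached a set $U$ with $F(U)<F(S)+\epsilon m/2$.
Add the elements of $O\setminus U$ to $U$ in some order, and let $L^+$ consist of those that increase $f$.
As in \eqref{eq:span}, we have $F(U\cup L^+)\ge F(U)$ and
\[
2|L^+|\ge f(O\mid U)\ge F(O)-F(U)+|O|-|U|.
\]
Symmetrically, there is $L^-\subseteq U\setminus O$ with $F(U\setminus L^-)\ge F(U)$ and $2|L^-|\ge F(O)-F(U)+|U|-|O|$.
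One of $L^+$ and $L^-$ has more than $\epsilon m/4$ elements, and we append it to the zigzag.
After this step the current set agrees with $O$ on these elements, so they are never used again.
Hence the process stops after at most $k$ steps, with gain at least $\epsilon m/2$.
\end{proof}

The next lemma extracts an improvement of constant size from a zigzag.
Such improvements are also the basis of the local search in~\cite{LSV13}.
Here we need one that keeps the number of steps and works for several perturbations of $S$ at once.
The proof uses the fact that a submodular function with few integer values has small certificates (cf.~\cite{RY13}).
For $k\ge2$, put
\[
K=(2k+1)^k.
\]

\begin{lemma}\label{lmm:short}
Let $k\ge2$, and let $L_1,\dots,L_k$ be a zigzag from $S$ with gain $g$.
Let $Z\subseteq E$ satisfy $|Z|+g_{k-1}(S)<g/K$, and let $T_1,\dots,T_k$ be sets that agree with $S$ outside $Z$.
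Then there are sets $P_i\subseteq L_i\setminus Z$ of total size at most $K$ such that
\[
F(T_j\sd P_1\sd\cdots\sd P_j)\ge F(T_j)\qquad(1\le j\le k),
\]
and the inequality is strict for $j=k$.
\end{lemma}
\begin{proof}
Let $\gamma=g_{k-1}(S)$.
We first choose $L_i'\subseteq L_i\setminus Z$ for $i=1,\dots,k-1$ in turn.
Writing $T_j^i=T_j\sd L_1'\sd\cdots\sd L_i'$, we require that
\begin{equation}\label{eq:mono}
X\mapsto F(T_j^{i-1}\sd X)\text{ is non-decreasing on the subsets of $L_i'$, for every $j$.}
\end{equation}
Let $d_i=|Z\cup\bigcup_{l\le i}(L_l\setminus L_l')|$.
For $X\subseteq L_i$, the sets $T_j^{i-1}\sd(X\setminus Z)$ and $S_{i-1}\sd X$ differ in at most $d_{i-1}$ elements.
Since $i<k$, we have $F(S_{i-1}\sd X)\le F(S)+\gamma$, while $F(S_i)\ge F(S)$.
Hence, on the subsets of $L_i\setminus Z$, the function in \eqref{eq:mono} exceeds its value at $L_i\setminus Z$ by at most $\gamma+2d_{i-1}$.
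By Lemma~\ref{lmm:unit}(i), deleting at most this many elements makes it non-decreasing.
Let $L_i'$ be the set of elements deleted for no $j$.
Then \eqref{eq:mono} holds, and $d_i+\gamma\le(2k+1)(d_{i-1}+\gamma)$.

The same comparison at the last step gives
\[
F(T_k^{k-1}\sd(L_k\setminus Z))-F(T_k^{k-1})\ge g-\gamma-2d_{k-1}\ge g-K(|Z|+\gamma)>0.
\]
By submodularity, some $e\in L_k\setminus Z$ has $F(T_k^{k-1}\sd\{e\})>F(T_k^{k-1})$.
Set $P_k=\{e\}$.

We now choose $P_{k-1},\dots,P_1$ in turn.
Let $\chi_k=1$, and $\chi_j=0$ for $j<k$.
We maintain
\begin{equation}\label{eq:inv}
F(T_j^i\sd P_{i+1}\sd\cdots\sd P_j)\ge F(T_j^i)+\chi_j\qquad(j\in[k],\ j\ge i).
\end{equation}
This holds for $i=k-1$, and for $i=0$ it is the desired conclusion.
Assume it for some $i\ge1$, and let $s=\sum_{l>i}|P_l|$.
For each $j\ge i$, consider the unit function
\[
h_j(X)=F(T_j^{i-1}\sd X\sd P_{i+1}\sd\cdots\sd P_j)-F(T_j^{i-1})\qquad(X\subseteq L_i').
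\]
By \eqref{eq:mono}, $h_j\ge-s$ everywhere.
By \eqref{eq:mono} and \eqref{eq:inv}, $h_j(L_i')\ge\chi_j$.

Let $\hat h_j(X)=\min\{h_j(X'):X\subseteq X'\subseteq L_i'\}$.
By Lemma~\ref{lmm:unit}(ii), it is integer-valued and submodular.
So, as long as $\hat h_j(X)<\chi_j\le\hat h_j(L_i')$, adding a suitable element to $X$ increases it.
Starting from $\emptyset$, we find $C_j\subseteq L_i'$ with $|C_j|\le s+1$ and $\hat h_j(C_j)\ge\chi_j$.
Set $P_i=\bigcup_{j\ge i}C_j$.
Then $h_j(P_i)\ge\chi_j$ for all $j\ge i$.
This gives \eqref{eq:inv} for $i-1$, the case $j=i-1$ being trivial.

Each step multiplies $s+1$ by at most $k+1$.
The total size is therefore at most $2(k+1)^{k-1}\le K$.
\end{proof}

The following is the key step: a sweep shortens a zigzag.

\begin{lemma}\label{lmm:key}
Let $k\ge2$, and let $L_1,\dots,L_k$ be a zigzag from $S$ with gain $g>0$ and $L_1\cap S=\emptyset$.
Suppose that $g_{k-1}(S)\le g/(50K)$.
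Obtain $\hat S$ from $S$ by adding elements one at a time, each increasing $F$, for as long as possible.
Let $S'$ be the result of an up sweep from $\hat S$ with a fixed rate $\eta\le g/(50Km)$.
Then
\[
\Ex\,g_{k-1}(S')\ge\frac{\eta^Kg}{4K^2}.
\]
\end{lemma}
\begin{proof}
Let $\gamma=g_{k-1}(S)$. Note that $|\hat S\setminus S|\le g_1(S)\le\gamma$.
By the choice of $\hat S$, the function $\rho(X)=f(X\mid\hat S)$ is the rank function of a matroid on $E\setminus\hat S$.
The sweep adds the greedy basis of $R=\{e\notin\hat S:t_e<\eta\}$ in this matroid.
We expose the values $t_e$ in two phases.

\emph{Phase 1: isolating most of $L_1$.}
Let $L=L_1\setminus\hat S$, and expose $t_e$ for all $e\notin L$.
The set $L$ will shrink, and $R_0$ always denotes $R\setminus L$.
Initially,
\[
\rho(L\mid R_0)\ge f(S\cup L_1)-f(\hat S\cup R_0)\ge|L_1|-2\gamma-|R_0|.
\]
So the nullity $|L|-\rho(L\mid R_0)$ has expectation at most $2\gamma+\eta m$.

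While the nullity is positive, take $e\in L$ spanned by $R_0\cup(L-e)$, expose $t_e$, and delete $e$ from $L$.
If $e\in R$, then $e$ joins $R_0$ and the nullity does not increase.
Otherwise it drops by one, and this has conditional probability $1-\eta\ge\frac12$.
Hence the expected number of these steps is at most $2(2\gamma+\eta m)$.

At the end, let $Z_0=(\hat S\setminus S)\cup R_0\cup(L_1\setminus L)$.
Then $\Ex|Z_0|+\gamma\le6\gamma+3\eta m<g/(4K)$.
With probability at least $\frac12$ we therefore have
\begin{equation}\label{eq:Z0}
|Z_0|+\gamma\le\frac g{2K}.
\end{equation}
Condition on any outcome of Phase~1 that satisfies \eqref{eq:Z0}.
The set $X=R\cap L$ contains each element of $L$ independently with probability $\eta$.
As $L$ is independent over $R_0$, the sweep adds all of $X$ together with a set $C\subseteq R_0$ that is already determined.
With $S^0=\hat S\cup C$, we have
\[
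S'=S^0\cup X,\qquad F(S^0\cup Y)=F(\hat S)\ \text{ for all }Y\subseteq L.
\]

\emph{Phase 2: building the new zigzag.}
We use the unit function $F^L\le F$ of Lemma~\ref{lmm:unit}(ii).
We have $F^L(S)=F(S)$, since $F(Y\mid S)\ge F(Y\mid\hat S)=0$ for $Y\subseteq L$.
For $j\ge1$ we have $F^L(S_j)=F(S_j)$, since $L\subseteq S_j$.
Thus $L_1,\dots,L_k$ is a zigzag with gain $g$ for $F^L$, and the value of $g_{k-1}(S)$ for $F^L$ is at most $\gamma$.

We maintain a set $Z$, initially $Z_0$, such that $t_e$ is unexposed for $e\in L\setminus Z$ and exposed for $e\in Z$.
We also maintain sets $Q_i\subseteq L_i\cap(Z\setminus Z_0)$ for $2\le i\le k$, initially empty.
The sets
\[
T_j=(S^0\cup(X\cap Z))\sd Q_2\sd\cdots\sd Q_j\qquad(1\le j\le k)
\]
agree with $S$ outside $Z$.
Initially $T_j=S^0$ and $F^L(T_j)=F(\hat S)$.

In one \emph{trial}, we apply Lemma~\ref{lmm:short} to $F^L$ and obtain $P_1,\dots,P_k$.
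Since $L_1\setminus L\subseteq Z$, we have $P_1\subseteq L\setminus Z$.
We expose $t_e$ for $e\in P_1$ and add all the sets $P_i$ to $Z$.
The trial \emph{succeeds} if $P_1\subseteq X$, which has conditional probability at least $\eta^K$.
In that case we also add $P_i$ to $Q_i$ for each $i\ge2$.

A success replaces $T_j$ by $T_j\sd P_1\sd\cdots\sd P_j$.
So no $F^L(T_j)$ decreases, and $F^L(T_k)$ increases.
A failure only adds elements of $L$ to $T_j$, so again no $F^L(T_j)$ decreases.
Each trial adds at most $K$ elements to $Z$.
By \eqref{eq:Z0}, the hypothesis of Lemma~\ref{lmm:short} holds for $\lceil g/(2K^2)\rceil$ trials.

After these trials,
\[
F(S'\sd Q_2\sd\cdots\sd Q_j)=F(T_j\cup X)\ge F^L(T_j)\ge F(\hat S)=F(S').
\]
For $j=k$, the left side exceeds the right side by at least the number of successes.
The set $S'$ agrees with $S$ on every $Q_i$, so $Q_2,\dots,Q_k$ is a zigzag from $S'$.
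Its expected gain is at least $\eta^Kg/(2K^2)$.
As \eqref{eq:Z0} holds with probability at least $\frac12$, the lemma follows.
\end{proof}

Let $v_k(S)$ be the expected increase of $F$ during $k$ random sweeps from $S$, divided by $m$.
By Lemma~\ref{lmm:sweep}(i), it is non-negative and non-decreasing in $k$.
Let $a_k(S)=g_k(S)/(2m)\le\frac12$.

\begin{lemma}\label{lmm:power}
There are constants $D_k=2^{O(k^2\log(2k))}$ such that $v_k(S)\ge a_k(S)^{D_k}$ for all unit functions $F$ and all $S$.
\end{lemma}
\begin{proof}
We use induction on $k$.
Let $a=a_k(S)>0$, and take a zigzag of gain $g=2am$.
By symmetry, assume $L_1\cap S=\emptyset$.

Let $k=1$, and put $R(t)=\{e:t_e<t\}$. By submodularity,
\[
\sum_{e\in L_1}\max\{0,F(e\mid S\cup(R(t)-e))\}\ge F(L_1\mid S\cup R(t))\ge g-2|R(t)|.
\]
For $t\le a/2$, the expectation is at least $am$.
The term for $e$ does not depend on $t_e$.
Integrating over $t_e=t$ in Lemma~\ref{lmm:sweep}(i), we see that an up sweep of rate at least $a/2$ gains at least $a^2m/2$ in expectation.
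Such a sweep is chosen with probability at least $\frac38$.
Thus $v_1(S)\ge a^2/8\ge a^5$, and we take $D_1=5$.

Let $k\ge2$, $D=D_{k-1}$ and $\lambda=1+\lceil\log_2(50K)\rceil$, so that $a^\lambda\le a/(50K)$.
Put $b=a^{\lambda(K+4)D}$.
We show that $v_k(S)\ge b^{10}$.
This gives $D_k=10\lambda(K+4)D_{k-1}$, and hence the stated bound.

If $a_{k-1}(S)>a/(50K)$, then $v_k(S)\ge v_{k-1}(S)\ge a^{\lambda D}\ge b^{10}$.

Otherwise, Lemma~\ref{lmm:key} applies to every rate $\eta\in[a^\lambda,2a^\lambda]$.
It gives $\Ex\,a_{k-1}(S')\ge a^{\lambda K}a/(4K^2)\ge a^{\lambda(K+2)}$.
A random sweep goes up with such a rate with probability $a^\lambda/2$.
By induction and Jensen's inequality,
\[
v_k(\hat S)\ge\tfrac12a^{\lambda}a^{\lambda(K+2)D}\ge b.
\]
We have $F(\hat S)\ge F(S)$ and $|\hat S\sd S|\le g_1(S)$.
Running the same sweeps from $S$ and from $\hat S$, Lemma~\ref{lmm:sweep}(ii) gives $v_k(S)\ge b-2\cdot3^ka_1(S)$.
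Note that $b\le1/(4\cdot3^k)$.
If $a_1(S)\le b^2$, then $v_k(S)\ge b/2\ge b^{10}$.
If $a_1(S)>b^2$, then $v_k(S)\ge v_1(S)\ge b^{10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
Let $k=\lceil4/\epsilon\rceil$ and $c=(\epsilon/4)^{D_k}$.
Perform $\lceil10/c\rceil$ blocks of $k$ sweeps, and let $p$ be the probability of failure.
As $F$ never decreases, each block starts with $F(S)<\max F-\epsilon m$ with probability at least $p$.
In that case its expected gain is at least $cm$, by Lemmas~\ref{lmm:exist} and~\ref{lmm:power}.
The total gain is at most $m$, so $10pm\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Apply Theorem~\ref{thm:sweep} to the function of Lemma~\ref{lmm:matching}, and extract a matching as in that lemma.
Each sweep, and the extraction, needs only the rank increments along one ordering of pairs.
For an up sweep, it lists $S$ and then the other pairs by increasing $t_e$.
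For a down sweep, it lists $S$ by decreasing $t_e$.
The greedy algorithm finds these increments with $2m$ independence queries.
They can also be read from one round of $m$ rank queries.
\end{proof}

\section{Simulating sweeps in constant time}\label{sec:local}
In this section, $\calM$ is a family with local bases.
We are given $G$ and a graph $H=([n],E)$ of maximum degree at most $d$, whose edges are the pairs.
Let $f(S)=r(V(S))$, where $r$ is the rank function of $\calM(G)$.
Random values are drawn when first needed and then stored, so that all calls to a procedure are consistent.

\begin{lemma}\label{lmm:increments}
Let $\gamma>0$.
Let $S,U\subseteq E$ be disjoint sets given by membership oracles, and let the $t_e$ be independent and uniform in $[0,1]$.
There is a constant-query procedure that, given $e\in U$, guesses
\[
\mu_e=f(e\mid S\cup\{e'\in U:t_{e'}<t_e\}),
\]
such that the expected number of $e\in U$ with a wrong guess is at most $\gamma n$.
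\end{lemma}
\begin{proof}
Divide $[0,1]$ into $J$ equal intervals.
Let $U_j$ consist of the $e\in U$ with $t_e$ in the $j$-th interval, and let $S_j=S\cup U_1\cup\dots\cup U_{j-1}$.
Write each pair as $e=\{x_e,y_e\}$ with $x_e<y_e$. Put
\[
A_j=V(S_j),\quad B_j=\{x_e:e\in U_j\}\setminus A_j,\quad B_j'=\{y_e:e\in U_j\}\setminus(A_j\cup B_j).
\]
Membership in these sets is decided with constantly many queries.

Let $I_j$ be any basis of $B_j$ over $A_j$, and $I_j'$ any basis of $B_j'$ over $A_j\cup B_j$.
For $e\in U_j$, let $\mu_e'=|I_j\cap\{x_e\}|+|I_j'\cap\{y_e\}|$ and $Y=V(S_{j+1}-e)$.
If $x_e\in I_j$ then $x_e\notin\cl(A_j)$, and otherwise $x_e\in\cl(Y)$.
If $y_e\in I_j'$ then $y_e\notin\cl(A_j+x_e)$, and otherwise $y_e\in\cl(Y+x_e)$.
Hence
\[
f(e\mid S_{j+1}-e)\le\mu_e'\le f(e\mid S_j-e).
\]
The same bounds hold for $\mu_e$ by submodularity.
The sequence $(f(e\mid S_j-e))_j$ does not depend on $t_e$, is non-increasing, and takes values in $\{0,1,2\}$.
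So the two bounds differ with probability at most $2/J$.

The procedure returns $\mu_e'$, with $I_j$ and $I_j'$ replaced by locally computed sets of accuracy $\gamma'$.
A wrong element of one of these sets affects at most $d$ pairs.
The expected number of errors is thus at most $dn/J+2Jd\gamma'n$.
Choose $J$ large and then $\gamma'$ small.
\end{proof}

\begin{proposition}\label{prop:local}
The maximum size of a matching of pairs from $E$ in $\calM(G)$ is approximable.
\end{proposition}
\begin{proof}
An up sweep from $S$ adds $e$ exactly when $t_e<\eta$ and $\mu_e\ge1$, where $\mu$ is defined by the sets $(S,E\setminus S)$.
A down sweep removes $e$ exactly when $t_e<\eta$ and $\mu_e\le1$, where $\mu$ is defined by the sets $(\emptyset,S)$ and the values $1-t_e$.
So Lemma~\ref{lmm:increments} turns a membership oracle for $S$ into one for a set at expected distance at most $\gamma n$ from $\mathsf{Sweep}(S)$.

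Take $T$ from Theorem~\ref{thm:sweep} for the accuracy $\epsilon/(2d)$, and nest $T$ such oracles with independent randomness.
We obtain a constant-query oracle for a set $\tilde S$.
By Lemma~\ref{lmm:sweep}(ii), its expected distance from the result of the $T$ exact sweeps is at most $3^T\gamma n$.
For small $\gamma$, we therefore have $F(\tilde S)\ge\max F-\epsilon n/2$ with probability at least $\frac45$.

Finally, $F(\tilde S)=\sum_{e\in\tilde S}(\mu_e-1)$, where $\mu$ is defined by $(\emptyset,\tilde S)$ and fresh values $t_e$.
Using Lemma~\ref{lmm:increments} and sampling entries of the incidence lists of $H$, we estimate this sum within $\epsilon n/2$ with probability at least $\frac9{10}$.
\end{proof}

\section{Necessity of local bases}\label{sec:necessity}
Suppose that $\calM$ satisfies condition (e) of Theorem~\ref{thm:main}.
Then the rank of any set $Y$ is approximable: use the pairing matroid in which the elements of $Y$ are coloops and all others are loops.
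For disjoint $A,B\subseteq[n]$, put
\[
W=B\setminus\cl(A),\qquad\delta=|W|-r(W\mid A).
\]
We show that $W$ can be computed locally when $\delta$ is small.

The \emph{$q$-ball} of a vertex is the rooted labelled subgraph induced by the vertices within distance $q$.
The \emph{$q$-type} of a vertex is the isomorphism class of its $q$-ball in $G$, with $A$ and $B$ marked.
For a type $\theta$, let $B_\theta$ be the set of vertices in $B$ of that type.
Let $w_\theta=|B_\theta\cap W|$ and $u_\theta=|B_\theta\setminus W|$.

\begin{lemma}\label{lmm:types}
For every $\beta>0$ there are $q$ and $n_0$ such that, for all $G,A,B$ with $n\ge n_0$, the $q$-types satisfy
\[
\sum_\theta\min\{w_\theta,u_\theta\}\le2\delta+5\beta n.
\]
\end{lemma}
\begin{proof}
Let $q$ be the query complexity of the algorithm in (e) for accuracy $\beta$.
Below, $O(1)$ denotes a quantity bounded independently of $n,G,A,B$.

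We construct two pairing matroids $P_0$ and $P_1$.
In both, the elements of $A$ are coloops, some elements of $B$ are paired, and all others are loops.
We regard the pairs as new edges added to $G$ one at a time.
We pair only two unpaired vertices of the same type whose current distance exceeds $2q$.
Thus no cycle of length at most $2q+1$ contains a new edge.

For $P_0$, pair vertices inside $W$, and inside $B\setminus W$, for as long as possible.
For $P_1$, first pair vertices of $W$ with vertices of $B\setminus W$ for as long as possible, and then continue as for $P_0$.
Balls have bounded size, so in each case only $O(1)$ vertices of $B$ stay unpaired.
If $h_i$ is the number of pairs of $P_i$ that meet $W$, then
\[
h_1-h_0\ge\tfrac12\sum_\theta\min\{w_\theta,u_\theta\}-O(1).
\]
Let $\nu_i$ be the maximum size of a common independent set of $\calM(G)$ and $P_i$.
It is the maximum of $r(A\cup Y)$ over sets $Y$ with one element from each pair.
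Hence $r(A)+h_i-\delta\le\nu_i\le r(A)+h_i$.

We claim that all but $O(1)$ vertices have isomorphic $q$-balls in the two augmented graphs.
For $s\le q$, define a rooted graph $N_s(x)$ recursively.
Take the $s$-ball of $x$ in $G$, with $A$ and $B$ marked.
To each $y\in B-x$ at distance $i<s$ from $x$, attach a fresh copy of $N_{s-i-1}(y)$ by a new edge to its root.
By induction, $N_s(x)$ depends only on the $s$-type of $x$.

Let $v$ be a vertex whose augmented $q$-ball has no unpaired vertex of $B$.
The cycle space of a $q$-ball is generated by cycles of length at most $2q+1$.
So every new edge in the ball is a bridge of the ball, and its two ends have the same type.
The ball is therefore $N_q(v)$, with a copy of $N_{q-1}(v)$ attached to $v$ if $v\in B$.
This proves the claim.

Now permute the vertex names and the incidence lists of both inputs at random.
When the algorithm queries a name it has not seen, it reaches a uniformly random unseen vertex.
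All its queries stay within the $q$-balls of at most $q$ such vertices, and these balls are disjoint with probability $1-O(1/n)$ (this standard argument appears in~\cite{GR11}).
By the claim, the two output distributions have total variation distance $O(1/n)$.
For large $n$, some output is thus correct for both inputs, and $\nu_1-\nu_0\le2\beta n$.
Hence $h_1-h_0\le\delta+2\beta n$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lmm:closure}
For every $\beta>0$, a constant-query procedure guesses whether a given $e\in B$ lies in $W$, with at most $4\delta+7\beta n$ wrong guesses in expectation.
\end{lemma}
\begin{proof}
Take $q$ and $n_0$ from Lemma~\ref{lmm:types}.
If $n<n_0$, we read the whole input.
Otherwise, let $\tau$ be the number of possible types, and compute the type $\theta$ of $e$.
Estimate
\[
2r(B_\theta\mid A)-|B_\theta|=w_\theta-u_\theta-2\delta_\theta,\qquad\text{where }\delta_\theta=w_\theta-r(B_\theta\mid A),
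\]
within $\beta n/\tau$, with failure probability at most $\beta$.
This is possible because ranks are approximable and membership in $B_\theta$ takes constantly many queries.
Guess $e\in W$ if the estimate is positive.

Suppose that the estimate is accurate.
If the guess disagrees with the majority in $B_\theta$, then $|w_\theta-u_\theta|\le2\delta_\theta+\beta n/\tau$.
In any case, at most $\min\{w_\theta,u_\theta\}+2\delta_\theta+\beta n/\tau$ guesses in $B_\theta$ are wrong.
By submodularity, $\sum_\theta\delta_\theta\le\delta$.
Inaccurate estimates add at most $\beta n$ errors in expectation.
Summing and using Lemma~\ref{lmm:types} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Local bases are clearly preserved by direct sums.
They are also preserved by duality: a basis of $B$ over $A$ in $M^*$ is the complement in $B$ of a basis of $B$ over $[n]\setminus(A\cup B)$ in $M$.
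Partition matroids whose blocks are given as cliques of bounded size have local bases, and this includes pairing matroids.

(a)$\Rightarrow$(b),(c).
Apply Proposition~\ref{prop:local} to the direct sum of $\calM(G)$ with a free matroid or with $\calN(G')$.
For (c), pair the two copies of each element.

(c)$\Rightarrow$(d)$\Rightarrow$(e).
The rank of $M\vee N$ is the rank of $N$ plus the maximum size of a common independent set of $M$ and $N^*$.
The rank of a matroid with local bases is approximable by sampling, and the dual of a pairing matroid is a pairing matroid.

(b)$\Rightarrow$(e).
Give each coloop and each parallel pair of the pairing matroid its own added coloop, and join its elements to that coloop.

(e)$\Rightarrow$(a).
Give the elements of $B$ independent uniform values $t_e\in[0,1]$.
Split $B$ into $B_1,\dots,B_J$ according to $J$ equal intervals, and let $A_j=A\cup B_1\cup\dots\cup B_{j-1}$.
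Define $W_j$ and $\delta_j$ from $(A_j,B_j)$ as above.
The greedy basis $I$ of $B$ over $A$, in the order of the $t_e$, is contained in $\bigcup_jW_j$, and $|\bigcup_jW_j\setminus I|=\sum_j\delta_j$.

If $e\in W_j\setminus I$, then $e$ is spanned by $A_{j+1}-e$ but not by $A_j-e$.
Given the values of the other elements, this holds for at most one $j$.
Hence $\Ex\sum_j\delta_j\le n/J$.
Lemma~\ref{lmm:closure}, applied to each $(A_j,B_j)$, now gives a set at expected distance at most $5n/J+7J\beta n$ from $I$.
Choose $J$ large and then $\beta$ small.
\end{proof}

The example for Theorem~\ref{thm:counter} hides a set in an eigenvector.
It is in the spirit of community detection with side information~\cite{KMS16}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $D$ be a large multiple of $6$.
Consider $2D$-regular graphs $G$ with an independent set $W$ such that every vertex outside $W$ has exactly $D$ edges to $W$.
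Then $|W|=n/3$, and the vector $w$ equal to $2$ on $W$ and $-1$ elsewhere is an eigenvector of the adjacency matrix $\Lambda$ with eigenvalue $-D$.
Our class consists of those $G$ in which $2D$ and $-D$ are simple eigenvalues and all others have absolute value at most $D/2$.
Then $G$ determines $W$.
Let $\calM(G)$ have rank function $r(S)=|S\cap W|$.

To approximate $r(S)$, put
\[
y=\frac{(\Lambda-2D)\Lambda^t\mathbf 1_S}{(-3D)(-D)^t},\qquad
\alpha=\frac{\langle\mathbf 1_S,w\rangle}{\|w\|^2}=\frac{3r(S)-|S|}{2n}.
\]
Then $\|y-\alpha w\|^2\le4^{-t}n$.
For a large constant $t$, at least $0.6n$ coordinates of $y$ are within $\epsilon$ of $-\alpha$.
Each coordinate takes constantly many queries, so the median of a sample estimates $\alpha$.
Together with an estimate of $|S|$, this approximates $r(S)$.

Next, take the multigraph on $x_1,x_2,z_1,\dots,z_4$ with $D/2$ edges between each $x_i$ and $z_j$, and $D/3$ edges between each two of the $z_j$.
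Its eigenvalues are $2D$, $-D$, $0$, and $-D/3$ (three times).
By Friedman's theorem~\cite{Fri03}, with high probability all new eigenvalues of a large random lift of a fixed connected $d$-regular graph have absolute value at most $(2d\sqrt{d-1})^{1/2}+o(1)$.
For $d=2D$ and $D$ large, these lifts belong to our class.
For each fixed $q$, with high probability all but $o(n)$ of their vertices have a $q$-ball that is a tree.

Take $A=\emptyset$ and $B=[n]$.
Then $\delta=0$, while $\sum_\theta\min\{w_\theta,u_\theta\}\ge n/3-o(n)$.
If (e) held, this would contradict Lemma~\ref{lmm:types} with $\beta=1/20$.
\end{proof}

\section{Matroids with local bases}\label{sec:examples}
\begin{proof}[Proof of Theorem~\ref{thm:examples}]
(i) Duals were treated above.
For unions, let $P$ be a pairing matroid.
Intersecting $M_1\vee M_2$ with $P$ gives the same optimum as intersecting $M_1\oplus M_2$ with the partition matroid whose blocks consist of both copies of a block of $P$.
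These blocks have size at most four, so the optimum is approximable by (a)$\Rightarrow$(c).
The union thus satisfies (e), and hence (a).

\medskip
(ii) Recall that an edge set is independent in the $(k,\ell)$-sparsity matroid if each non-empty subset $Y$ satisfies $|Y|\le k|V(Y)|-\ell$.
Denote the rank function by $r_\ell$.
For $\ell=0$, a set is independent exactly when its edges can be assigned to their ends with at most $k$ edges per vertex.
Intersection with a pairing matroid is therefore a matching problem in a bounded-degree bipartite graph, between the blocks and $k$ copies of each vertex.
This is approximable~\cite{NO08}, so the case $\ell=0$ follows from (e)$\Rightarrow$(a).

For $\ell>0$ we remove small circuits, following~\cite{ITY}.
Order $A\cup B$ with $A$ first, breaking ties by names.
Delete every edge that is last in a circuit within $A\cup B$ of fewer than $t$ edges.
Circuits are connected subgraphs, so this is decided locally.
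The remaining sets $A'$ and $B'$ satisfy $\cl(A')=\cl(A)$ and $\cl(A'\cup B')=\cl(A\cup B)$, and every circuit in $A'\cup B'$ has at least $t$ edges.

Let $Y\subseteq A'\cup B'$.
Each connected component $C$ of the matroid restricted to $Y$, other than a coloop, has at least $t$ edges.
It satisfies $r_\ell(C)=k|V(C)|-\ell$ by~\cite[Lemma~2.2]{ITY}, and so $r_\ell(C)\ge r_0(C)-\ell$.
Summing over components,
\[
r_\ell(Y)\le r_0(Y)\le r_\ell(Y)+\xi,\qquad\text{where }\xi=\ell|A\cup B|/t.
\]
Let $I$ be a basis of $B'$ over $A'$ for $r_0$.
Then $r_\ell(I\mid A')\ge|I|-\xi$ and $r_\ell(B'\mid A')\le|I|+\xi$.
So $I$ is within distance $3\xi$ of a basis of $B$ over $A$ for $r_\ell$.
It remains to take $t$ large and use the case $\ell=0$.

\medskip
(iii) We adapt L\"uck's determinant argument~\cite{Luc94}.
Let $v_1,\dots,v_m$ be the columns in $A\cup B$, ordered as in (ii), and let $I\subseteq[m]$ index the greedy basis.
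Its part in $B$ is a basis of $B$ over $A$.
Let $\Gamma_i$ be the Gram matrix of $v_1,\dots,v_i$.
Its eigenvalues lie in $[0,d^4]$.
Put $C=d^4+1$. For small $z>0$, the Schur complement formula gives
\[
p_i:=\frac{\det(\Gamma_i+z)}{\det(\Gamma_{i-1}+z)}
=\frac1{((\Gamma_i+z)^{-1})_{ii}}
=z+\min_x\Big(\Big\|v_i-\sum_{j<i}x_jv_j\Big\|^2+z\|x\|^2\Big).
\]
Thus $z\le p_i\le C$, and $p_i$ is at least the squared distance from $v_i$ to the span of the earlier columns.
So $\prod_{i\in I}p_i$ is at least the Gram determinant of the greedy basis, which is a positive integer.
Also $\prod_ip_i=\det(\Gamma_m+z)\le z^{m-|I|}C^m$. Hence
\[
\prod_{i\in I}\frac C{p_i}\le C^m,\qquad\prod_{i\notin I}\frac{p_i}z\le C^m,
\]
and every factor is at least one.
It follows that $p_i>2\sqrt z$ for $i\in I$ and $p_i<\sqrt z/2$ for $i\notin I$, with at most $2m\log C/\log(1/(2\sqrt z))$ exceptions.
For a small constant $z$, this is at most $\epsilon n$.

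Finally, choose a polynomial $\pi$ that approximates $1/(x+z)$ on $[0,d^4]$ with relative error at most $\frac12$.
Then $1/\pi(\Gamma_i)_{ii}$ is within a factor of two of $p_i$.
As $\Gamma_i$ has boundedly many non-zero entries in each row, this number takes constantly many queries to compute.
We accept $v_i$ if it exceeds $\sqrt z$.
\end{proof}

\section{Concluding Remarks}
Pairs cannot be replaced by triples in Theorem~\ref{thm:main}, even for the free matroid.
Packing triples includes the independent set problem in cubic graphs.
Random cubic graphs and random bipartite cubic graphs look alike locally, but their independence ratios differ by a constant~\cite{Bol81}.

Our constants are very large.
The examples of~\cite{JK82,Lov81}, with about $1/\epsilon$ pairs, force an exponential dependence on $1/\epsilon$ in the query bound of Theorem~\ref{thm:oracle}, while ours is doubly exponential.
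Do $2^{O(1/\epsilon)}m$ queries suffice?

Theorem~\ref{thm:main} reduces union, intersection and matching to a question about a single matroid.
It does not decide that question for sparse matrices over $\mathbb F_2$, whose rank is the subject of a separate problem in~\cite{ITY}.
The proof of Theorem~\ref{thm:examples}(iii) depends on characteristic zero.

\end{document}
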